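\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=28mm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Op}{\mathbb O}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\title{Global Classical Solutions for the Three-Dimensional Poisson--Nernst--Planck System with Interspecies Drag and Steric Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove global regularity for large data for the binary Poisson--Nernst--Planck system with interspecies drag and steric interactions in dimensions $d\le3$. The diffusivities and the drag coefficient are arbitrary. The steric matrix is either any positive definite matrix or the rank-one matrix that sees only the total density. Every initial state of finite energy generates a global solution that is smooth and positive for $t>0$, and the solution is unique for data in $W^{1,p}$, $p>3$. In the positive definite case, every finite-energy weak solution becomes smooth instantly. In the Neumann setting, all these solutions converge to equilibrium in every $C^j$ norm at the linearized rate. The proof combines a Liouville theorem, derived from the geometry of the characteristic curves, with an upper bound for the densities. In the rank-one case with unequal diffusivities, the large characteristic curves do not bound convex regions, and the upper bound comes instead from a two-scale regularity estimate.
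\end{abstract}

\section{Introduction}

Ions in a concentrated electrolyte interact through their size and through mutual friction. The classical Poisson--Nernst--Planck (PNP) system sees neither effect. Size is often modeled by a quadratic term in the free energy \cite{HLLE,LE}, and friction by a relative-velocity term in the dissipation \cite{HHLLL}. Either term leads to a full diffusion matrix. Strongly coupled parabolic systems have in general no maximum principle, and their bounded solutions may become discontinuous \cite{SJ}. It is therefore not clear that such a model determines a smooth and unique evolution away from equilibrium. We show that this is so for the model of Hao, Kong, Lam and Liu \cite{HKLL}, which contains both effects.

\medskip
\noindent\textbf{PNP model with drag and steric effects. }
Let $c=(c_1,c_2)^\top$ be the concentrations of anions and cations, and put $z=(-1,1)^\top$, $\one=(1,1)^\top$. The free energy and the mobility are
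\begin{gather*}
E(c)=\int_\Omega\Big(c_1\ln c_1+c_2\ln c_2+\frac12c\cdot Fc+\frac12|\nabla\phi|^2\Big)dx,\\
M(c)=\frac1{\delta+bc_1+ac_2}\begin{pmatrix}ac_1(\delta+bc_1)&abc_1c_2\\abc_1c_2&bc_2(\delta+ac_2)\end{pmatrix},
\end{gather*}
where $F=(f_{ij})$ is the steric matrix. With $\mu=\ln c+\one+Fc+z\phi$, the system reads
\begin{equation}\label{sys}
\partial_tc=\nabla\cdot\J,\qquad \J=M(c)\nabla\mu=A(c)\nabla c+M(c)z\nabla\phi,\qquad-\Delta\phi=z\cdot c .
\end{equation}
Smooth positive solutions with no-flux boundary conditions satisfy
\begin{equation}\label{energy}
\frac d{dt}E(c)=-\D(c),\qquad \D(c)=\int_\Omega\nabla\mu^\top M(c)\nabla\mu\,dx .
\end{equation}

Without drag, global weak solutions were constructed by Hsieh \cite{Hsieh} and by Hirvonen--J\"ungel \cite{HJ}, who also proved weak--strong uniqueness. With drag and without steric terms, local classical solutions were obtained in \cite{HHLLL}. For \eqref{sys} with $F$ positive definite, \cite{HKLL} provides global finite-energy weak solutions, exponential decay for those produced by an approximation scheme, and strong solutions near equilibrium. It leaves open the decay of general weak solutions and the case of a rank-one matrix. Hao, Kong and Liu \cite{HKL} have since added a solvent flow and extended weak existence and decay to a class of semidefinite matrices that includes the rank-one case. Their strong solutions again require small data.

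For bounded solutions of cross-diffusion systems with an entropy, Braukhoff--Raithel--Zamponi \cite{BRZ} proved partial regularity. The closest full regularity result known to us is Bothe's theorem on the ternary Maxwell--Stefan system \cite{Bothe}. There the model itself bounds the concentrations, and the characteristic curves are straight. Neither property holds for \eqref{sys}. Upper bounds for weak solutions of a degenerate two-species system without drag were found by Lauren\c cot--Matioc \cite{LM}.

\medskip
\noindent\textbf{Main Results. } The following hypotheses are in force throughout.
\begin{itemize}
\item[(A1)] \textbf{Domain.} $\Omega\subset\R^d$, $d\le3$, is bounded, connected and smooth.
\item[(A2)] \textbf{Parameters.} $a,b,\delta>0$ are arbitrary. Either $F$ is symmetric positive definite, or $F=f\,\one\otimes\one$ with $f>0$ (the \emph{rank-one case}).
\item[(A3)] \textbf{Boundary conditions.} The normal component of $\J$ vanishes on $\partial\Omega$. The potential $\phi=\mathcal P(z\cdot c)$ satisfies a homogeneous Dirichlet condition, or a homogeneous Neumann condition with $\int_\Omega\phi=0$.
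\item[(A4)] \textbf{Initial data.} $c^0\in L^2(\Omega)^2$ is nonnegative and both masses are positive. In the Neumann case the masses are equal.
\end{itemize}

The first theorem gives global classical solutions with no restriction on the size of the data.

\begin{thm}[Global classical solutions]\label{T1}
Assume \textup{(A1)--(A4)}. Then \eqref{sys} has a strictly positive solution $c\in C^\infty(\overline\Omega\times(0,\infty))$ with $E(c(t))\le E(c^0)$ and $c(t)\rightharpoonup c^0$ in $L^2(\Omega)$ as $t\downarrow0$. For all $\tau>0$ and $j\ge0$,
\begin{equation}\label{Cj}
\sup_{t\ge\tau}\|c(t)\|_{C^j(\overline\Omega)}\le C\big(\tau,j,\Omega,a,b,\delta,F,\|c^0\|_{L^2}\big).
\end{equation}
If $c^0\in W^{1,p}(\Omega)^2$ with $3<p<\infty$, then $c$ can be chosen in $C([0,\infty);W^{1,p}(\Omega)^2)$, and it is the only bounded weak solution with this initial value.
\end{thm}

Weak solutions are defined in Definition~\ref{def:weak}. They need not satisfy an energy inequality, and they include the finite-energy weak solutions of \cite{HKLL}. In the positive definite case none of them can be singular.

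\begin{thm}[Regularity of all weak solutions]\label{T2}
Assume \textup{(A1)--(A4)} with $F$ positive definite. Every weak solution on $(0,T)$ is smooth and strictly positive on $\overline\Omega\times(0,T)$ and satisfies \eqref{energy} there. If $c^0\in W^{1,p}(\Omega)^2$ with $p>3$, the weak solution is unique.
\end{thm}

In particular, the dissipation defect left open in \cite{HKLL} does not occur, and the decay theorem of that paper applies to every finite-energy weak solution. In fact more is true. In the Neumann case let $c^\infty$ be the mean of $c^0$, and put $M_0=M(c^\infty)$, $H_0=\operatorname{diag}(c^\infty)^{-1}+F$. If $\nu_i$ are the nonzero Neumann eigenvalues of $-\Delta$, the linearized rate identified in \cite{HKLL} is
\[
\lambda_{\rm lin}=2\inf_{i\ge1}\nu_i\,\lambda_{\min}\big(M_0(H_0+\nu_i^{-1}z\otimes z)\big).
\]

\begin{thm}[Relaxation at the linearized rate]\label{T3}
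Assume \textup{(A1)--(A4)} in the Neumann case. Let $c$ be a solution as in Theorem~\ref{T1} or, if $F$ is positive definite, any global weak solution. For every $j\ge0$ there is $C_j$, depending on $c$, such that
\[
E(c(t))-E(c^\infty)+\|c(t)-c^\infty\|_{C^j(\overline\Omega)}^2\le C_je^{-\lambda_{\rm lin}t}\qquad(t\ge1).
\]
\end{thm}

The proofs have two parts. The first shows that bounded solutions are smooth. A \emph{characteristic} is a curve in the plane of concentrations that is tangent to eigenvectors of $A$. The quadratic form of the drag and steric terms restricts the inflection points of these curves so strongly that every compact set of states is touched from outside by a convex characteristic. A strong maximum principle shows that this cannot happen to the set of values of all nonconstant bounded ancient solutions. That set is therefore empty.

The second part bounds the densities. If $F$ is positive definite, large characteristics enclose convex regions, and De Giorgi's method applies. In the rank-one case with $a\ne b$ they bend the other way, and mixing of the two species acts as a source of density. Near a maximum of height $U$, the total density diffuses at rate $U$ and the composition at rate $1/U$. We use this separation to show that the source is active on only $O(\ln U)$ dyadic scales, which is too few to build the maximum.

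Several ideas are borrowed. Convex characteristics as boundaries of invariant regions go back to Chueh--Conley--Smoller \cite{CCS}, and strong maximum principles for convex sets to Weinberger \cite{Wein}. The passage from a Liouville theorem to regularity is due, for parabolic systems, to John \cite{John}, and Viszus \cite{Vis} showed that solutions close to a line are regular. We also use the blow-up method of \cite{GG}, the logarithmic estimate of Moser \cite{Moser}, a smoothing of the entropy at vacuum as in \cite{BRZ}, and superpositions of entropies in the spirit of \cite{LPT}. The curvature of characteristics also enters the construction of entropies in \cite{CJZ}.

Section~\ref{sec:structure} studies the diffusion matrix. Section~\ref{sec:bounded} treats bounded solutions, and Section~\ref{sec:upper} proves the upper bounds. The three theorems are deduced in Section~\ref{sec:global}.

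\section{Structure of the diffusion matrix}\label{sec:structure}

We first fix the notion of solution and the analytical tools. We then describe the characteristics, on compact sets in Subsection~\ref{sub:char} and at large densities in Subsection~\ref{sub:large}.

\subsection{Preliminaries}

Let $\Op=(0,\infty)^2$ and $[\xi]=\operatorname{diag}(\xi_1,\xi_2)$. Inequalities between vectors are componentwise. Put
\[
\alpha=(1/a,1/b)^\top,\quad k=1/\delta,\quad u=c_1+c_2,\quad s=c_1/u,\quad m=\alpha\cdot c,\quad X(c,\xi)=c_2\xi_1-c_1\xi_2 .
\]
The friction matrix $B(c)\xi=[\alpha]\xi+kX(c,\xi)(1,-1)^\top$ has determinant $\omega=\alpha_1\alpha_2+km$, and
\begin{equation}\label{A}
B^{-1}=\omega^{-1}\big(\operatorname{diag}(\alpha_2,\alpha_1)+k\,c\otimes\one\big),\qquad M=B^{-1}[c],\qquad A=B^{-1}(I+[c]F).
\end{equation}
On $\Op$ we have
\begin{equation}\label{Minv}
\xi\cdot M^{-1}\xi=\frac{\alpha_1\xi_1^2}{c_1}+\frac{\alpha_2\xi_2^2}{c_2}+\frac{kX(c,\xi)^2}{c_1c_2},
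\end{equation}
so $0<M\le C[c]$. Since $A=MH$ with $H=[c]^{-1}+F>0$, the matrix $A$ is diagonalizable, with a \emph{slow} and a \emph{fast} eigenvalue $0<\lambda_-\le\lambda_+$. It is smooth near $\overline\Op$, and $A_{ij}$ is divisible by $c_i$ for $j\ne i$. On the axes it is triangular with positive diagonal.

\begin{defn}[Weak solution]\label{def:weak}
A weak solution on $(0,T)$ is a function $c\ge0$ in $L^\infty(0,T;L^2(\Omega))\cap L^1(0,T;W^{1,1}(\Omega))$ such that, with $\J=A\nabla c+Mz\nabla\mathcal P(z\cdot c)$,
\[
\frac{|\nabla c|^2+|\J|^2}{1+u}\in L^1(\Omega\times(0,T)),\qquad
\iint(c\cdot\partial_t\psi-\J:\nabla\psi)+\int_\Omega c^0\cdot\psi(0)=0
\]
for all $\psi\in C_c^1(\overline\Omega\times[0,T))^2$.
\end{defn}

\begin{remark}[Finite-energy solutions]
Let $F>0$, and consider a solution in the sense of \cite[Definition~3.1]{HKLL}, with dissipation fields $\mathbf A_i,\mathbf B\in L^2$. Multiplying the definition of $\mathbf A_i$ by its weight gives
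\[
(I+[c]F)\nabla c+[c]z\nabla\phi=[c]^{1/2}Y,\qquad|Y|^2\lesssim(1+u)|\mathbf A|^2 .
\]
The flux defined there is $-\J$, and $|\J|^2\lesssim(1+u)(|\mathbf A|^2+|\mathbf B|^2)$. The matrices $(I+[c]F)^{-1}[c]$ and $(I+[c]F)^{-1}[c]^{1/2}$ are bounded, because $H^{-1}[c]^{-1}H^{-1}\le H^{-1}\le F^{-1}$. Hence $|\nabla c|^2\lesssim(1+u)|\mathbf A|^2+|\nabla\phi|^2$, and Definition~\ref{def:weak} is satisfied.
\end{remark}

The boundary is removed by reflection. Take boundary normal coordinates, and replace the distance to $\partial\Omega$ by the integral of the Jacobian along the normals. The new coordinates preserve volume, and the mixed normal--tangential entries of the inverse metric $\mathsf g$ vanish on the boundary. After even reflection of $c$ and $\phi$, every point of $\overline\Omega$ is thus interior to a \emph{chart} in which $\partial_tc=\nabla\cdot(\mathsf g\J)$, with $\mathsf g(x)$ symmetric, Lipschitz and uniformly elliptic. We suppress $\mathsf g$ in pointwise computations.

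\begin{lem}[Chain rule]\label{lem:chain}
Let $c$ be a weak solution and $h\in C^2(\overline\Op)$. Suppose that $c$ is bounded, or that $|Dh|+(1+u)|D^2h|\le C$. Then
\begin{equation}\label{chain}
\partial_th(c)=\nabla\cdot(Dh(c)\J)-D^2h(c)(\J,\nabla c)
\end{equation}
holds weakly, with zero boundary flux and initial value $h(c^0)$.
\end{lem}

\begin{proof}
In a chart, mollify in $x$ and test with $Dh(c^\eps)\zeta$. By Jensen's inequality,
\[
\big|D^2h(c^\eps)((\mathsf g\J)^\eps,\nabla c^\eps)\big|\lesssim\frac{|(\mathsf g\J)^\eps|^2+|\nabla c^\eps|^2}{1+u^\eps}\lesssim\Big(\frac{|\J|^2+|\nabla c|^2}{1+u}\Big)^\eps .
\]
The right side converges in $L^1$, so we may pass to the limit. A partition of unity completes the proof.
\end{proof}

We abbreviate $\D_h=D^2h(A\nabla c,\nabla c)$. On bounded sets the singularity of the entropy at vacuum can be removed.

\begin{lem}[Smooth entropy]\label{lem:smooth}
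For every $L$ there is a smooth, uniformly convex $h$ on $[0,L]^2$ with $D^2h(A\xi,\xi)\gtrsim|\xi|^2$.
\end{lem}

\begin{proof}
Take $h=\sum_i(c_i+\eps)\ln(c_i+\eps)+\frac12c\cdot Fc$. By compactness it suffices to prove that $D^2h\,A$ has positive definite symmetric part when $\eps\to0$ and $c\to\bar c$. If $\bar c\in\Op$, the limit is $HMH>0$. Otherwise the off-diagonal entries stay bounded, since $A_{ij}=O(c_i)$ for $j \ne i$. The $i$th diagonal entry tends to $+\infty$ if $\bar c_i=0$, and to $(1/\bar c_i+f_{ii})A_{ii}(\bar c)>0$ if not.
\end{proof}

Finally, we recall classical facts on $\mathcal L=\partial_t-\nabla\cdot(\mathsf a\nabla)$, where $\mathsf a$ is measurable, symmetric and uniformly elliptic \cite{Aronson,LSU,Moser,Tru}. Here $Q_r=B_r\times(-r^2,0]$, and the constants depend only on $d$ and the ellipticity.
\begin{itemize}
\item[(S1)] Bounded solutions of $\mathcal Lv=0$ on $\R^d\times(-\infty,0)$ are constant. By the H\"older estimate and Campanato's comparison argument, there is $\gamma\in(0,1)$ such that $\mathcal Lv=\nabla\cdot\mathbf f$ in $Q_R$ implies
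\[
\sup_{r\le R}r^{-d-2\gamma}\int_{Q_r}|\nabla v|^2\lesssim R^{-d-2\gamma}\int_{Q_R}|\nabla v|^2+\sup_{r\le R}r^{-d-2\gamma}\int_{Q_r}|\mathbf f|^2 .
\]
\item[(S2)] The Green function of $Q_R$ is at most $C(|x-x'|+|t-t'|^{1/2})^{-d}$. For $R\le1$, the solution of $\mathcal Lv=\nabla\cdot\mathbf f+g$ with zero data satisfies $|v|\lesssim\|\mathbf f\|_{L^\infty L^6}+\|g\|_{L^\infty L^3}$.
\item[(S3)] If $v\ge0$ is continuous, $\mathcal Lv\ge0$ in $Q_{2r}$ and $0<\theta<1$, then $\int_{Q_r\cap\{t<-\theta r^2\}}v\le C_\theta|Q_r|\,v(0,0)$.
\end{itemize}

\subsection{Characteristic curves}\label{sub:char}

The normal of a characteristic is a left eigenvector of $A$. The next definition expresses that a set is touched by such a curve and lies on its convex side.

\begin{defn}[Barrier]
A barrier for a compact set $\K\subset\overline\Op$ is a smooth function $v$ on an open set $\mathcal U\subset\R^2$ with the following properties. We have $v\ge0$ on $\K\cap\mathcal U$, and the contact set $\K\cap\{v=0\}$ is nonempty and compact. At all zeros of $v$ near the contact set, $Dv\ne0$ is a left eigenvector of $A$, and $D^2v(r,r)\le0$ whenever $Dv\cdot r=0$.
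\end{defn}

\begin{prop}[Existence of barriers]\label{prop:barrier}
Every nonempty compact set $\K\subset\overline\Op$ has a barrier.
\end{prop}

\begin{proof}
If $\K$ meets $\{c_i=0\}$, take $v=c_i$. So let $\K\subset\Op$.

\emph{Step 1: inflection points.} Put $y=\one+Fc+f_{12}\alpha/k$. Then $I+[c]F=[y]-(f_{12}/k)B$, so $Ar=\lambda r$ is equivalent to
\begin{equation}\label{eig}
[y]r=\eta Br,\qquad\eta=\lambda+f_{12}/k .
\end{equation}
The eigenvalues are distinct unless $y=0$. The entries of $B^{-1}$ are positive. By Perron's theorem, the fast direction has positive slope and the slow one negative slope where $y>0$. The opposite holds where $y<0$.

Let $r$ be tangent to a characteristic at $c$, and put $g=Fr$. Note that $B(c+tr)r=B(c)r$. Differentiating $\det([y]r,Br)=0$ along the curve, we see that the curvature vanishes at $c$ if and only if
\begin{equation}\label{infl}
\det([g]r,Br)=r_1r_2(\alpha_2g_1-\alpha_1g_2)-kX(c,r)\,g\cdot r=0 .
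\end{equation}
Suppose that \eqref{infl} holds and $g\ne0$. Then $[g]r=\eta'Br$, with $\eta'\ne0$ because $g\cdot r>0$. The off-diagonal entries of $B$ are nonzero, so $r_1r_2\ne0$. Comparison with \eqref{eig} gives $y=(\eta/\eta')g$.

If $F>0$, write $y=F(c-c^*)$. Then $c\ne c^*$ is an inflection point of a family exactly when $c-c^*$ is an eigenvector of that family. At such a point $r+[c]g=(\lambda/\eta')[g]r$, so $g_1g_2\ne0$ and $1/g_i+c_i/r_i$ is independent of $i$. With \eqref{infl}, this gives
\begin{equation}\label{two}
X(c,r)=r_1r_2\Big(\frac1{g_1}-\frac1{g_2}\Big),\qquad\alpha_2g_1-\alpha_1g_2=k\,(g\cdot r)\Big(\frac1{g_1}-\frac1{g_2}\Big).
\end{equation}

\emph{Step 2: a criterion.} Suppose that, on a connected open set containing $\K$, one family has no inflection point and is given in some coordinates by $d\sigma/d\theta=\Xi(\sigma,\theta)$. Cut off $\Xi$ outside a neighborhood of $\K$, and label each trajectory by its value $w$ of $\sigma$ at a fixed $\theta$. Near $\K$, the level curves of $w$ are characteristics, and $D^2w(r,r)$ has a constant sign. Hence $\max_\K w-w$ or $w-\min_\K w$ is a barrier.

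\emph{Step 3: the case $f_{12}\ge0$.} Here $y>0$ on $\Op$, so both families are graphs over $c_1$. Consider first the rank-one case. If $a=b$, then $\one$ is a left eigenvector, and $\max_\K u-u$ is a barrier. If $a\ne b$, there is no inflection point. Indeed, $g\ne0$ would give $y\parallel\one$, while $g=0$ would make $(1,-1)^\top$ an eigenvector of $B$. Both force $a=b$. So Step~2 applies.

Now let $F>0$, and suppose that both families have inflection points. At each of them normalize $g=(1,t)^\top$, where $t>0$. The second identity in \eqref{two} becomes
\[
\alpha_2=\alpha_1t+kq(t)(1-1/t),\qquad q=g\cdot F^{-1}g>0,\quad q'=2r_2 .
\]
Exchanging the species if necessary, we have $r_1<0<r_2$ at the slow point. There $X<0$, so $t>1$ by \eqref{two}, and hence $\alpha_2>\alpha_1$. At the fast point $r>0$, and $\alpha_2>\alpha_1$ forces $t>1$. But the right side is strictly increasing on the interval $\{t>1,\ r_2>0\}$. The two values of $t$ therefore agree, which is absurd. So Step~2 applies to one family.

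\emph{Step 4: the case $f_{12}<0$.} If $r_1>0>r_2$, then $g_1>0>g_2$ and $X>0$, contrary to \eqref{two}. Thus $c>c^*$ or $c<c^*$ at every inflection point. Adding the components of \eqref{eig} shows that $\eta$ has the sign of $c-c^*$. A slow eigenvector with $\eta>0$ requires $y>0$ and so has negative slope. Hence inflection points with $c>c^*$ are fast. Likewise those with $c<c^*$ are slow. Use polar coordinates $c=c^*+e^\sigma(\cos\theta,\sin\theta)$. If $c^*\notin\Op$, the slow family has no inflection point in $\Op$, and Step~2 applies.

Let $c^*\in\Op$. Since $B(c)(c-c^*)=B(c^*)(c-c^*)$, the inflection points fill the lines through $c^*$ whose directions are roots of the nonzero cubic form $\det([Fr]r,B(c^*)r)$. There are between one and three such lines. Let $\Sigma=\{\theta_-<\theta<\theta_+\}$ be the largest open sector at $c^*$ that contains $\{c>c^*\}$ and no slow inflection point. In $\Sigma\cap\Op$ the slow curves solve $d\sigma/d\theta=\Xi$. They bend toward $c^*$. By connectedness it suffices to check this on the ray $y_1=0<y_2$, which lies in $\{c>c^*\}$. There $r=(1,0)^\top$, and differentiating \eqref{eig} gives $d^2c_2/dc_1^2=-kc_2f_{11}/(y_2B_{11})<0$.

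Orient $r$ so that $\theta$ increases. On this ray $r=(-1,0)^\top$. Between the ray and $\theta_+$ some $y_i$ is negative, so $\eta<0$, and \eqref{eig} gives $r_1r_2\ne0$. The slope is positive on the connected set $\{\min_i y_i<0\}$, because it is so where $y<0$. Hence $r<0$ up to $\theta_+$, where $r$ is radial and thus points away from $c^*$. Moreover, the slow direction is smooth in $(e^\sigma,\theta)$ up to $e^\sigma=0$, as it is a simple eigendirection of $B^{-1}[e^{-\sigma}y]$. Fix a compact rectangle in $\Op$ with $\K\cup\{c^*\}$ in its interior. On it we obtain
\[
\Xi\gtrsim(\theta_+-\theta)^{-1}\ \text{ near }\theta_+,\qquad\text{and symmetrically}\quad-\Xi\gtrsim(\theta-\theta_-)^{-1}\ \text{ near }\theta_-,
\]
while $\Xi$ is bounded for the other angles. Extend $\Xi$ to $\Sigma$ with these properties, and define $w$ as in Step~2. Then $w\to-\infty$ at $\partial\Sigma$ within the rectangle. So if $\K$ meets $\Sigma$, then $\max_{\K\cap\Sigma}w-w$ is a barrier.

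Otherwise $\K$ lies in the complement of $\Sigma$, a convex sector in $\{c<c^*\}\cup\{c^*\}$ bounded by straight characteristics. If $c^*\in\K$, an affine function vanishing on one of its sides is a barrier. If not, Step~2 applies to the fast family on $\Op\cap\{c<c^*\}$.
\end{proof}

\subsection{Large densities}\label{sub:large}

For large $u$, the matrix $A/u$ is a smooth function of $(s,1/u)$ up to $1/u=0$. There it equals $\hat c\otimes F\hat c/(\alpha\cdot\hat c)$, where $\hat c=(s,1-s)^\top$. Thus $\lambda_+\asymp u$, and the slow characteristics solve $d\ln u/ds=\Xi(s,1/u)$ on $0\le s\le1$, with $\Xi$ smooth. The one starting from $(s,u)=(0,\kappa)$ is
\[
\{p_\kappa=\kappa\},\qquad p_\kappa(c)=u\,\pi_\kappa(s),
\]
where $\pi_\kappa(s)$ is smooth in $(s,1/\kappa)$ and $\pi_\infty=(\hat c\cdot F\hat c/f_{22})^{1/2}$. For $\kappa\ge\kappa_0$ these curves foliate $\overline\Op$ outside a bounded set. Define $w(c)$ there by $p_w(c)=w$, and put $w=\kappa_0$ on the bounded set. Where $w>\kappa_0$,
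\begin{equation}\label{w}
w\asymp u,\quad p_\kappa-\kappa\asymp w-\kappa,\quad Dp_w=\vartheta Dw,\quad\vartheta\asymp|Dw|\asymp1,\quad Dw\,A=\lambda_+Dw .
\end{equation}
By homogeneity, $D^2p_\kappa(\xi,\xi')=\pi_\kappa''u^{-3}X(c,\xi)X(c,\xi')$.

\begin{lem}[Curvature at infinity]\label{lem:curv}
Let $\kappa\ge\kappa_0$, with $\kappa_0$ large. If $F>0$, then $0<\pi_\kappa''\le C$. In the rank-one case, $\pi_\kappa=1$ if $a=b$. If $a\ne b$, then $\kappa^2(\pi_\kappa-1)$ is smooth in $(s,1/\kappa)$, and $-\pi_\kappa''\asymp\kappa^{-3}$.
\end{lem}

\begin{proof}
For $F>0$ we have $\pi_\infty''>0$. In the rank-one case, \eqref{A} gives
\begin{equation}\label{um}
\one\cdot A\nabla c=\frac{S\nabla u-\nabla m}\omega,\qquad\alpha\cdot A\nabla c=P\nabla u,
\end{equation}
where $P=1+fu$ and $S=P(ku+\alpha_1+\alpha_2)-fm$. This settles the case $a=b$. For $a\ne b$, $(u,m)$ are linear coordinates, $\lambda_+\lambda_-=P/\omega$, and $\lambda_++\lambda_-=S/\omega$. Slow characteristics satisfy
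\[
\frac{du}{dm}=\frac{\lambda_-}P=\frac1{\omega\lambda_+},\qquad\omega\lambda_+=S-P/\lambda_+\asymp u^2 .
\]
Thus $\Xi=O(u^{-2})$, which gives the first claim. The function $P/\lambda_+$ is smooth in $(s,1/u)$, so its gradient is $O(1/u)$. Therefore
\begin{equation}\label{curv}
\frac{d^2u}{dm^2}=\frac{f+O(1/u)}{(\omega\lambda_+)^2}\asymp u^{-4}.
\end{equation}
Differentiating $p_\kappa=\kappa$ twice gives $u\pi_\kappa''(ds/dm)^2=-(1+O(\kappa^{-2}))\,d^2u/dm^2$. Since $|ds/dm|\asymp1/u$, the lemma follows.
\end{proof}

\section{Regularity of bounded solutions}\label{sec:bounded}

We first show that small mean oscillation implies continuity. We then prove a Liouville theorem, which forces the mean oscillation to be small at small scales. Fix $L$. A \emph{local solution} is a function with values in $[0,L]^2$ and locally square integrable gradient that solves
\[
\partial_tc=\nabla\cdot(\mathsf gA(c)\nabla c+\mathbf f),\qquad\mathbf f\in L^\infty,
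\]
where $\mathsf g$ has fixed ellipticity and Lipschitz constants. It is \emph{ancient} if it is defined on $\R^d\times(-\infty,0)$ and $\mathsf g=I$, $\mathbf f=0$.

\subsection{Small excess}

With $h$ from Lemma~\ref{lem:smooth}, put $h(c|\bar c)=h(c)-h(\bar c)-Dh(\bar c)(c-\bar c)$. The chain rule for this function, with $\bar c\in[0,L]^2$ constant, gives
\begin{equation}\label{cacc}
\int_{Q_r}|\nabla c|^2\le C_{r,R}\int_{Q_R}\big(|c-\bar c|^2+|\mathbf f|^2\big)\qquad(r<R).
\end{equation}
By the Aubin--Lions lemma, local solutions with bounded $\mathbf f$ are compact in $L^2(Q_r)$, and their limits are local solutions. Define the excess at $\mathsf z=(x,t)$ by
\[
\mathcal E(\mathsf z,r)=\frac1{|Q_r|}\int_{Q_r(\mathsf z)}|c-(c)_{\mathsf z,r}|^2+r^2\|\mathbf f\|_\infty^2,
\]
where $(c)_{\mathsf z,r}$ is the mean over $Q_r(\mathsf z)=\mathsf z+Q_r$.

\begin{lem}[Small excess implies regularity]\label{lem:eps}
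There is $\eps_0>0$ with the following property. If $\mathcal E(\mathsf z,r)\le\eps_0$, where $r\le1$ or $\mathsf g=I$, then the parabolic $C^{1/2}$ seminorm of $c$ on $Q_{r/2}(\mathsf z)$ is at most $Cr^{-1/2}$. If $\mathsf g=I$ and $\mathbf f=0$, then $c$ is smooth on $\overline Q_{r/4}(\mathsf z)$, with scale-invariant bounds.
\end{lem}

\begin{proof}
Scale to $r=1$. Consider solutions $c^j$ with excess $\mathcal E_j\to0$ and means tending to $\bar c$. By \eqref{cacc}, a subsequence of $(c^j-(c^j)_{0,1})/\mathcal E_j^{1/2}$ converges in $L^2(Q_{1/2})$ to a solution of $\partial_tv=\nabla\cdot(\mathsf gA(\bar c)\nabla v+\mathbf f)$ with $|\mathbf f|\le1$. An orthogonal change of unknowns makes $A(\bar c)$ triangular with positive diagonal. Scalar $L^p$ theory then bounds $v$ in $C^{3/4}(Q_{1/4})$, uniformly in $\bar c$. Fix $\theta$ with $C\theta^{3/2}<\theta$. It follows that $\mathcal E(0,\theta)\le\theta\mathcal E(0,1)$ whenever $\mathcal E(0,1)$ is small. Iterating at all centers in $Q_{1/2}$ gives the H\"older bound by Campanato's criterion.

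Near a point where $c=\bar c$, the unknown $D^2h(\bar c)^{1/2}c$ solves a system whose diffusion matrix is H\"older continuous and has positive definite symmetric part. Schauder theory gives the last claim.
\end{proof}

\subsection{A Liouville theorem}

\begin{thm}[Liouville theorem]\label{thm:liouville}
Every ancient solution with values in $[0,L]^2$ is constant.
\end{thm}

\begin{proof}
Let $\K$ be the closure of the union of the essential ranges of all nonconstant ancient solutions. Suppose that $\K\ne\emptyset$, and let $v$ be a barrier from Proposition~\ref{prop:barrier}. Replace $v$ by $\chi v+1-\chi$, where $\chi\in C_c^\infty(\mathcal U;[0,1])$ equals $1$ near the contact set. Then $v$ is defined on $\R^2$ and is positive on the rest of $\K$. There are smooth functions $\lambda>0$ and $e$ such that, on $\K$,
\begin{equation}\label{bar}
Dv\,A=\lambda Dv+v\,e,\qquad D^2v(A\xi,\xi)\le C|\xi|\big(|Dv\cdot\xi|+v|\xi|\big).
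\end{equation}
Indeed, on $\{v=0\}$ a tangent vector $r$ is an eigenvector with positive eigenvalue, so $D^2v(Ar,r)\le0$. Near the contact set \eqref{bar} follows by projection onto $\{v=0\}$. Away from it \eqref{bar} is trivial.

\emph{Step 1: a solution that touches the barrier.} Choose nonconstant ancient solutions $c^j$ and Lebesgue points $\mathsf z_j$ with $v(c^j(\mathsf z_j))\to0$. The excess $\mathcal E(\mathsf z_j,r)$ of $c^j$ is continuous in $r$ and tends to $0$ with $r$. It cannot stay below $\eps_0/2$. Otherwise $\mathcal E(0,r)\le\eps_0$ for all large $r$, and Lemma~\ref{lem:eps} would make $c^j$ constant. So after translation and scaling we may assume that $\mathsf z_j=0$ and $\mathcal E(0,1)=\eps_0/2$. A subsequence converges to an ancient solution $c$ with the same excess and with values in $\K$. By Lemma~\ref{lem:eps} the convergence is smooth on $\overline Q_{1/4}$. Thus $V=v(c)\ge0$ vanishes at the origin.

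\emph{Step 2: local vanishing.} In $Q_{1/4}$ the derivatives of $c$ are bounded. So \eqref{chain} and \eqref{bar} give $\partial_tV\ge\lambda\Delta V-C|\nabla V|-CV$. By the classical strong maximum principle, $V=0$ in $Q_{1/4}$.

\emph{Step 3: global vanishing.} Put $Z=-\ln(V+\eps)$. By \eqref{chain} and \eqref{bar},
\[
\partial_tZ\le\nabla\cdot\big(\lambda\nabla Z+O(|\nabla c|)\big)-\frac\lambda2|\nabla Z|^2+C|\nabla c|^2 .
\]
For $\zeta\in C_c^\infty(\R^d)$ and $t_1<t_2<0$, it follows from \eqref{cacc} that
\[
\int Z(t_2)\zeta^2+\frac14\int_{t_1}^{t_2}\!\!\int\lambda|\nabla Z|^2\zeta^2\le\int Z(t_1)\zeta^2+C(\zeta,t_1).
\]
As $\eps\to0$, the function $Z/|\ln\eps|$ converges boundedly to $1_{\{V=0\}}$. The inequality shows that its gradient tends to zero in $L^2_{\rm loc}$, and that the limit is nonincreasing in time. Hence $1_{\{V=0\}}$ is a nonincreasing function of $t$ alone. By Step~2, $V\equiv0$.

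\emph{Step 4: conclusion.} Now $Dv\cdot\nabla c=0$, so $A\nabla c=(\operatorname{tr}A-\lambda)\nabla c$. Each component of $c$ solves a scalar uniformly parabolic equation. By (S1), $c$ is constant. This contradicts $\mathcal E(0,1)=\eps_0/2$.
\end{proof}

\subsection{Smoothness and positivity}

\begin{prop}[Bounded solutions are smooth]\label{prop:smooth}
Let $c$ be a weak solution with values in $[0,L]^2$ for $t_1<t<t_2$. Then $c$ is smooth and strictly positive on $\overline\Omega\times(t_1,t_2)$. For $t\ge t_1+\tau$, its derivatives are bounded in terms of $L$, $\tau$ and their order.
\end{prop}

\begin{proof}
We have $|\nabla\phi|\le CL$, so in each chart $c$ is a local solution. There is $r_0=r_0(L,\tau)>0$ such that the excess is at most $\eps_0$ for $r\le r_0$ and $t\ge t_1+\tau/2$. Otherwise, rescaling a sequence of counterexamples would give a limit with constant $\mathsf g$, $\mathbf f=0$ and $\mathcal E(0,1)\ge\eps_0$. After a linear change of $x$, this contradicts Theorem~\ref{thm:liouville}.

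By Lemma~\ref{lem:eps}, $c$ is uniformly H\"older continuous up to the boundary, and so is $\nabla\phi$. Symmetrize locally as in that lemma. Schauder estimates for the conormal problem and for the Poisson equation then give all higher derivatives. Finally, by \eqref{A},
\begin{equation}\label{scalar}
\partial_tc_i=\nabla\cdot\Big(\frac{\nabla c_i}{\alpha_i+kc_{3-i}}+c_i\mathbf b_i\Big)
\end{equation}
with zero boundary flux, where $\mathbf b_i$ is linear in $(\nabla c,\nabla\phi)$ with coefficients smooth in $c$. The masses are positive, so $c_i>0$ by the strong maximum principle and Hopf's lemma.
\end{proof}

\section{Upper bounds}\label{sec:upper}

Throughout this section $\|c(t)\|_{L^2}\le L$ for all $t$, so that $\|\nabla\phi(t)\|_{L^6}\le C$. Constants may depend on $L$.

\subsection{Convex characteristics}

When $p_\kappa$ is convex, the functions $(p_\kappa-\kappa)_+$ play the role of the usual truncations.

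\begin{prop}[Boundedness of weak solutions]\label{prop:upper1}
Let $F>0$, or let $F$ be of rank one and $a=b$. Every weak solution satisfies $u\le C(L,\tau)$ for $t\ge\tau>0$. If $c^0$ is bounded, then $c$ is bounded up to $t=0$.
\end{prop}

\begin{proof}
Let $\kappa$ be large, and define $\Phi_n$ by $\Phi_n(0)=\Phi_n'(0)=0$ and
\[
\Phi_n''(\sigma)=\min\{1,n(\sigma-\kappa)_+\}\,\min\{1,(n/\sigma)^{3/2}\}.
\]
Then $\Phi_n'$ is bounded and $\Phi_n'(w)\le3w^{3/2}\Phi_n''(w)$. Put $h_n=\int_\kappa^\infty\Phi_n''(\sigma)(p_\sigma-\sigma)_+d\sigma$. By \eqref{w}, $h_n\asymp\Phi_n(w)$, and where $w>\kappa$,
\[
D^2h_n=\vartheta\,\Phi_n''(w)\,Dw\otimes Dw+\int_\kappa^w\Phi_n''(\sigma)D^2p_\sigma\,d\sigma .
\]
In particular, Lemma~\ref{lem:chain} applies to $h_n$. We have $Dw\,\J=\lambda_+\nabla w+O(u|\nabla\phi|)$, which controls the first term.

The integral vanishes in the rank-one case. If $F>0$, decompose $\nabla c$ into $c\,\nabla w/(Dw\cdot c)$ and a slow eigenvector. By \eqref{A}, $X(c,Ac)=O(c_1c_2)$ and $X(c,Mz)=O(c_1c_2/u)$. Hence
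\[
X(c,\J)=\lambda_-X(c,\nabla c)+O(c_1c_2/u)\big(|\nabla w|+|\nabla\phi|\big).
\]
Also $\lambda_-=\det(I+[c]F)/(\omega\lambda_+)\gtrsim(1+c_1c_2)/u^2$. Young's inequality and Lemma~\ref{lem:curv} give
\[
D^2p_\sigma(\J,\nabla c)\ge-Cu^{-1}\big(|\nabla w|^2+|\nabla\phi|^2\big).
\]
Since $\Phi_n'/w\le3w^{1/2}\Phi_n''$ and $\kappa$ is large, we conclude that
\[
D^2h_n(\J,\nabla c)\ge\Phi_n''(w)\,w\,\big(C^{-1}|\nabla w|^2-C|\nabla\phi|^2\big).
\]
Insert this into \eqref{chain} and let $n\to\infty$. For a time cutoff $0\le\zeta\le1$ that vanishes initially,
\begin{equation}\label{dg}
\sup_t\int_\Omega\zeta(w-\kappa)_+^2+\iint\zeta|\nabla(w-\kappa)_+|^2\lesssim\iint|\zeta'|(w-\kappa)_+^2+\iint_{\{w>\kappa\}}\zeta w|\nabla\phi|^2 .
\end{equation}
On time intervals of length at most $\tau$, the right side is bounded in terms of $L$ and $\zeta$. The left side controls the norms of $L^2L^3$ and $L^{8/3}L^4$ where $\zeta=1$.

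Put $w_j=(w-\kappa(2-2^{-j}))_+$ and $Y_j=\|w_j\|_{L^2(I_j;L^3)}^2$, where the intervals $I_j$ decrease from $(t_0-\tau/2,t_0)$ to $(t_0-\tau/4,t_0)$. Then $Y_0\le C$, uniformly in $\kappa$. On $\{w_{j+1}>0\}$ we have $w\lesssim4^jw_j^2$. So \eqref{dg} and $\|\nabla\phi\|_{L^6}\le C$ give $\|w_{j+1}\|^2_{L^{8/3}(I_{j+1};L^4)}\lesssim4^jY_j$. Since $w_{j+2}\le(2^{j+2}/\kappa)^{1/3}w_{j+1}^{4/3}$,
\[
Y_{j+2}\le C^{j+1}\kappa^{-2/3}Y_j^{4/3}.
\]
For large $\kappa$ this forces $Y_j\to0$, that is, $w\le2\kappa$ near $t_0$. If $c^0$ is bounded, take $\kappa>\sup w(c^0)$ and use no cutoff.
\end{proof}

\subsection{Rank-one steric interactions with unequal diffusivities}

In this subsection $F=f\,\one\otimes\one$ and $a\ne b$. By Lemma~\ref{lem:curv} the functions $p_\kappa$ are concave, and the preceding argument fails. We prove the following instead.

\begin{prop}[Upper bound in the rank-one case]\label{prop:upper2}
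Let $c$ be a bounded solution that is smooth and positive on $\overline\Omega\times(0,T]$. Then $u\le C(L)(1+1/t)$.
\end{prop}

Let $w-1/t$ attain its maximum at $(x_0,t_0)$, and put $U=w(c(x_0,t_0))$. We may assume that this maximum is positive, and we must bound $U$. Suppose that $U$ is large. Since $t_0\ge1/U$,
\[
w\le U+2\quad\text{and}\quad|\nabla\phi|\le CU\qquad\text{on }\overline\Omega\times[t_0-U^{-2},t_0].
\]
We work in a chart around $x_0$, and now write $Q_r=B_r(x_0)\times(t_0-r^2/U,t_0]$ for $r\le r_1:=U^{-1/2}$. These are standard cylinders in the time variable $Ut$. Constants $C$ and exponents $N$ do not depend on $U$. Put $\tilde w=\max\{w,U/8\}$.

We begin with pointwise estimates. Let $J_u=\one\cdot A\nabla c$ and $J_s=X(c,A\nabla c)/u$. By \eqref{A} and \eqref{um},
\begin{equation}\label{JJ}
\begin{aligned}
\omega J_u&=P(ku+\alpha_1+\alpha_2-m/u)\nabla u+(\alpha_2-\alpha_1)u\nabla s,\\
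\omega J_s&=m\nabla s+(\alpha_2-\alpha_1)s(1-s)P\nabla u .
\end{aligned}
\end{equation}
Moreover, $Dp_\sigma A\nabla c=\pi_\sigma J_u+\pi_\sigma'J_s$ and $\D_{p_\sigma}=\pi_\sigma''\nabla s\cdot J_s$. Let $h_0=\sum_i(c_i\ln c_i-c_i)+fu^2/2$ and $D_0=\D_{h_0}=A\nabla c\cdot M^{-1}A\nabla c$. From \eqref{Minv}, \eqref{um} and \eqref{JJ},
\begin{equation}\label{D0}
D_0\gtrsim\frac{(1+u)^2}u|\nabla u|^2+\frac{1+u}u\frac{|J_s|^2}{s(1-s)}+\frac u{1+u}\frac{|\nabla s|^2}{s(1-s)} .
\end{equation}
By Lemma~\ref{lem:curv}, $u(w-u)$ is smooth in $(s,1/u)$. Hence, where $w\ge U/8$,
\begin{equation}\label{Dw}
\begin{gathered}
|\nabla u|\lesssim|\nabla w|+U^{-1}|\nabla s|,\qquad|\nabla c|\lesssim|\nabla w|+U|\nabla s|,\qquad|D^2w|\lesssim U^{-3},\\
|\D_w|\lesssim U^{-2}|\nabla w|^2+U^{-1}|\nabla w||\nabla s|+U^{-3}|\nabla s|^2 .
\end{gathered}
\end{equation}
For the last bound, expand $\nabla c$ in unit eigenvectors. The fast component is $O(|\nabla w|)$. For the slow eigenvector $r$ we have $\lambda_-\asymp1/U$ and, by \eqref{curv}, $D^2w(r,r)=O(U^{-4})$.

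The size of the source at each scale is measured by
\[
e(r)=U^{-2}r^{-d}\int_{Q_r\cap\{w>U/2\}}|\nabla s|^2,\qquad\Pi(r)=\sum_{2^{-j}\le r}e(2^{-j}).
\]
Test \eqref{chain} for $h_0$ with a squared cutoff in $Q_{2r}$. Since $|h_0|\lesssim U^2$ and $Dh_0\cdot MDh_0\lesssim U^3$,
\begin{equation}\label{morrey}
\int_{Q_r}D_0\lesssim U^2r^d+U\int_{Q_{2r}}|\nabla\phi|^2\lesssim U^2r^d,\qquad\text{so}\quad e(r)\le C\quad(r\le r_1/2).
\end{equation}
As $c$ is smooth, $\Pi(r)\to0$ when $r\to0$. The first lemma says that $w$ stays near its maximum on average, unless many scales contribute to $\Pi$.

\begin{lem}[Average deficit]\label{lem:deficit}
For $0<\theta<1$ and $r\le r_1/8$,
\[
\frac1{|Q_r|}\int_{Q_r\cap\{t<t_0-\theta r^2/U\}}(U+2-\tilde w)\le C_\theta\big(1+\Pi(4r)\big).
\]
\end{lem}

\begin{proof}
Let $\Phi(w)=(w-U/2)_+^2$ and $\mathcal L=\partial_t-\nabla\cdot(\lambda\mathsf g\nabla)$, where $\lambda=\lambda_+$ on $\{w>U/2\}$ and $\lambda=U$ elsewhere. The chain rule produces the good term $-\Phi''\lambda_+|\nabla w|^2$. By \eqref{Dw} and Young's inequality,
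\[
\mathcal L\Phi(w)\le CU^{-1}|\nabla s|^21_{\{w>U/2\}}+\nabla\cdot\mathbf f+CU|\nabla\phi|^2,\qquad|\mathbf f|\lesssim U^2|\nabla\phi| .
\]
Let $V_1$ and $V_2$ solve the equation in $Q_{2r}$ with zero data, the right sides being the first term and the last two terms respectively. Apply (S2) in the time variable $Ut$, with a dyadic decomposition for $V_1$. This gives $V_1\ge0$, $V_1(x_0,t_0)\lesssim U\Pi(4r)$ and $|V_2|\le CU$. Thus
\[
\Phi(U+2)-\Phi(w)+V_1+V_2+CU
\]
is a supersolution. It is at least $U(U+2-\tilde w)/C\ge0$, and its value at $(x_0,t_0)$ is at most $CU(1+\Pi(4r))$. Now use (S3).
\end{proof}

Concavity of $p_\kappa$ turns this into a pointwise statement. Put $\Theta(r)=\sup_{Q_r}(U+2-\tilde w)\ge2$.

\begin{lem}[Pointwise deficit]\label{lem:holes}
There is $N_0$ such that $\Theta(r/2)\le\frac12\Theta(r)+C(1+\Pi(4r))$ for $r\le U^{-N_0}$.
\end{lem}

\begin{proof}
\emph{Step 1: an entropy for low densities.} Let $h_1=u^3+C_1h_0$ and $D_1=\D_{h_1}=6u\nabla u\cdot J_u+C_1D_0$. If $C_1$ is large, \eqref{JJ} and \eqref{D0} give
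\[
D_1\gtrsim D_0+(1+u)^2|\nabla u|^2+|J_u|^2 .
\]
Consequently $|Dh_1A\nabla c|\lesssim U^2D_1^{1/2}$. Where $w\ge U/8$ we also have $|\nabla h_1|\lesssim UD_1^{1/2}$, because $\nabla h_0=O(U)\nabla u+u\ln\frac s{1-s}\nabla s$.

\emph{Step 2: truncations.} Let $\chi=\chi(w/U)$ be a smooth cutoff, equal to $1$ for $w\le U/4$ and to $0$ for $w\ge U/3$. For $U/2\le\kappa\le U+2$ and a small fixed $\eps$, define
\[
h=\int_{U/8}^\kappa(\sigma-p_\sigma)_+\,d\sigma+\frac\eps U\chi^2h_1,\qquad v=(\kappa-\tilde w)_+ .
\]
Then $h\asymp v^2$, since $|\chi^2 h_1|\lesssim U^3$. On $\{w<\kappa\}$ put
\[
\beta=-\int_{\tilde w}^\kappa\pi_\sigma''\,d\sigma\asymp U^{-3}v,\qquad
\mathcal Q=\big(U|\nabla w|^2+\beta|\nabla s|^2\big)1_{\{w>U/8\}}+\frac\eps U\chi^2D_1 .
\]
We claim that on this set
\begin{equation}\label{claim}
\D_h\gtrsim\mathcal Q,\quad|Dh\,A\nabla c|^2\lesssim Uv^2\mathcal Q,\quad|Dh\,Mz|\le U^Nv,\quad|D^2h(Mz,\nabla c)|\le U^N\mathcal Q^{1/2}.
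\end{equation}

The integral in $h$ contributes $\vartheta\lambda_+|\nabla w|^21_{\{w>U/8\}}+\beta\nabla s\cdot J_s$ to $\D_h$. Where $w>U/8$, this controls the first part of $\mathcal Q$, by \eqref{JJ} and \eqref{Dw}. Where $w\le U/8$, it is at least $-CU^{-2}D_0$ by \eqref{D0}, and this is absorbed by $\eps U^{-1}D_1$. Derivatives of $\chi$ occur only for $U/4<w<U/3$. There $\beta\asymp U^{-2}$, and Step~1 and \eqref{Dw} give
\begin{align*}
|\D_{\chi^2h_1}-\chi^2D_1|&\lesssim\chi U|\nabla w|D_1^{1/2}+U^2|\nabla w|^2+\chi U^2|\D_w|,\\
\text{and hence}\qquad\D_{\chi^2h_1}&\ge\tfrac12\chi^2D_1-CU^2|\nabla w|^2-CU^{-1}|\nabla s|^2 .
\end{align*}
After multiplication by $\eps/U$, the last two terms are absorbed if $\eps$ is small. This proves the first bound in \eqref{claim}.

The integral contributes $-\int_{\tilde w}^\kappa(\pi_\sigma J_u+\pi_\sigma'J_s)\,d\sigma$ to $Dh\,A\nabla c$. Where $w\le U/8$, this is $O(UD_1^{1/2})$. Where $w>U/8$, the integrand equals $\vartheta\lambda_+\nabla w$ at $\sigma=w$, and $|\partial_\sigma\pi_\sigma|+|\partial_\sigma\pi_\sigma'|\lesssim U^{-3}$. So the contribution is $O(v(U|\nabla w|+\beta|\nabla s|))$. The second term of $h$ contributes $O(U\chi^2D_1^{1/2}+U^2|\nabla w|1_{\{w>U/4\}})$, and only where $v\asymp U$. This proves the second bound. The last two bounds follow term by term from the same formulas. At low densities one uses
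\[
X(c,Mz)=O(c_1c_2/\omega),\qquad D^2h_0(Mz,\nabla c)=z\cdot A\nabla c=O((uD_0)^{1/2}),\qquad M\le C[c].
\]

\emph{Step 3: iteration.} The function $h$ is locally $C^{1,1}$ in $\Op$, so \eqref{chain} holds for our smooth solution. With \eqref{claim} and $|\nabla\phi|\le CU$, it gives for every cutoff $\zeta$
\[
\sup_t\int v^2\zeta^2+U\iint|\nabla v|^2\zeta^2\lesssim\iint\big(U|\nabla\zeta|^2+|\partial_t\zeta|\big)v^2+U^N\big|\{v>0\}\cap\operatorname{supp}\zeta\big| .
\]
Write $\Theta=\Theta(r)$, and use levels $\kappa$ between $U+2-\Theta/2\ge U/2$ and $U+2-\Theta/4$. If $U^Nr^2\le1$, the whole right side is bounded by the usual term of De Giorgi's iteration \cite[Chapter~II]{LSU}, since $v\le\Theta$ and $\Theta\ge2$. That iteration yields $\eps_1>0$ such that
\[
\big|Q_r\cap\{U+2-\tilde w>\Theta/4\}\big|\le\eps_1|Q_r|\quad\Longrightarrow\quad\Theta(r/2)\le\Theta/2 .
\]
By Lemma~\ref{lem:deficit} with $\theta=\eps_1/2$, the hypothesis holds unless $\Theta\le C(1+\Pi(4r))$. In both cases the lemma follows.
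\end{proof}

Once the total density is nearly constant, the system is almost triangular and the source decays. Let $\gamma$ be the exponent from (S1) for the two equations \eqref{twoscale} below, and put $K=U^{\gamma/2}$.

\begin{lem}[Two-scale estimate]\label{lem:twoscale}
Suppose that $|u-U|\le CK$ on $Q_R$, where $R\le U^{-N_0}$ and $N_0\ge3$. Then $e(r)\le U^N(r/R)^{2\gamma}$ for $r\le R/2$.
\end{lem}

\begin{proof}
Put $S_0=fkU^2$ and $\ell=S_0u-m$, so that $S-S_0=O(KU)$. By \eqref{um}, the diffusive fluxes of $\ell$ and $m$ are
\[
\Big(\frac S\omega-\frac P{S_0}\Big)\nabla\ell+\Big(\frac{S-S_0}\omega-\frac P{S_0}\Big)\nabla m\qquad\text{and}\qquad\frac P{S_0}(\nabla m+\nabla\ell).
\]
Rescale $Q_R$ to the standard unit cylinder, with time variable $\tau$. Then
\begin{equation}\label{twoscale}
\begin{aligned}
\partial_\tau\ell&=\nabla\cdot\big(\mathsf a_1\nabla\ell+O(K/U)\nabla m+O(1)\big),\\
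U^2\partial_\tau m&=\nabla\cdot\big(\mathsf a_2\nabla m+O(1)\nabla\ell+O(1)\big),
\end{aligned}
\end{equation}
where $\mathsf a_1,\mathsf a_2$ are elliptic uniformly in $U$. By \eqref{morrey} and \eqref{D0}, $\int_{Q_1}(|\nabla\ell|^2+|\nabla m|^2)\le U^N$. Let $[v]_\rho$ be the supremum of $r^{-d-2\gamma}\int_{Q_r(\mathsf z)}|\nabla v|^2$ over all standard cylinders $Q_r(\mathsf z)\subset Q_\rho$. It is finite for $v=\ell,m$, because their gradients are bounded. Fix $1/2\le\rho<\rho'\le1$, and put $\mathcal R=U^N(\rho'-\rho)^{-d-2}$. Cylinders with $r\ge\rho'-\rho$ contribute at most $\mathcal R$. So (S1) for the first equation gives
\[
[\ell]_\rho\le C(K/U)^2[m]_{\rho'}+\mathcal R .
\]

The second equation is uniformly parabolic on the long cylinders $Q_\varrho'=B_\varrho(x')\times(\tau-U^2\varrho^2,\tau]$. For vertices in $Q_\rho$ and $\varrho\le(\rho'-\rho)/U$, these lie in $Q_{\rho'}$. Each is covered by $CU^2$ standard cylinders of radius $\varrho$, so $\int_{Q_\varrho'}|\nabla\ell|^2\le CU^2[\ell]_{\rho'}\varrho^{d+2\gamma}$. By (S1),
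\[
\int_{Q_\varrho'}|\nabla m|^2\le\big(CU^2[\ell]_{\rho'}+\mathcal R\big)\varrho^{d+2\gamma}.
\]
A standard cylinder of radius $r$ is covered by $CU^d$ long cylinders with $\varrho=r/U$. Hence
\[
[m]_\rho\le CU^{2-2\gamma}[\ell]_{\rho'}+\mathcal R .
\]
Combine the two bounds, using an intermediate radius. Since $CK^2U^{-2\gamma}=CU^{-\gamma}\le1/2$, we get $[\ell]_\rho\le\frac12[\ell]_{\rho'}+\mathcal R$, with a larger $N$. Iterating over radii that increase geometrically to $1$, with ratio close to $1$, gives $[\ell]_{3/4}\le U^N$. Then $[m]_{1/2}\le U^N$. Since $a\ne b$, we have $|\nabla s|\lesssim|\nabla\ell|+|\nabla m|$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper2}]
We claim that $\Pi(U^{-N_0})\le K$. Suppose not. Since $\Pi(0+)=0$ and $e\le C$, there is $r_0\le U^{-N_0}$ with $K-C\le\Pi(r_0)\le K$. Apply Lemma~\ref{lem:holes} about $\log_2U$ times, starting at $r_0/4$. This gives $\Theta(R)\le CK$ for some $R\ge r_0/(8U)$, and so $|u-U|\le CK$ on $Q_R$. By Lemma~\ref{lem:twoscale}, the scales below $RU^{-N/(2\gamma)}$ contribute at most $C$ to $\Pi(r_0)$. Only $O(\ln U)$ scales remain, and each contributes at most $C$ by \eqref{morrey}. Thus $U^{\gamma/2}-C\le C\ln U$, which is false for large $U$.

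By the claim and \eqref{morrey}, $\Pi(r_1/2)\le K+C\ln U$. Apply Lemma~\ref{lem:deficit} with $r=r_1/8$ and $\theta=1/2$. At some time the mean of $\tilde w$ over $B_r(x_0)$ is at least $U/2$, so the mean of $w$ is at least $3U/8$. Therefore
\[
L^2\gtrsim U^2r_1^d\ge U^{1/2}.
\]
This bounds $U$, and hence $w\le C(L)+1/t$.
\end{proof}

\section{Global solutions and long-time behavior}\label{sec:global}

We now combine Sections~\ref{sec:bounded} and~\ref{sec:upper}. In both cases of (A2), the energy controls $\|c\|_{L^2}^2$ up to an additive constant.

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let first $c^0\in W^{1,p}$. Near $\overline\Op$ the spectrum of $A$ lies in the open right half-plane, and the Poisson term is of lower order. Amann's theory \cite{Amann} therefore gives a maximal solution $c\in C([0,T^*);W^{1,p})$. The scalar equations \eqref{scalar} keep it nonnegative. It is smooth and positive for $t>0$ by Proposition~\ref{prop:smooth}, and \eqref{energy} bounds it in $L^2$. Proposition~\ref{prop:upper1} or~\ref{prop:upper2}, followed by Proposition~\ref{prop:smooth}, gives \eqref{Cj} on $[\tau,T^*)$. If $T^*$ were finite, $c$ would have a smooth limit at $T^*$ and could be continued. So $T^*=\infty$.

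For uniqueness, call this solution $\bar c$, and let $c$ be a bounded weak solution with the same data. Put $q=c-\bar c$, take $h$ from Lemma~\ref{lem:smooth}, and let $\mathcal N=Dh(c)-Dh(\bar c)-D^2h(\bar c)q$. Both solutions lie in $L^2H^1$ and have time derivatives in $L^2(H^1)'$. Thus
\[
\frac d{dt}\int_\Omega h(c|\bar c)=-\int_\Omega\nabla\big(Dh(c)-Dh(\bar c)\big):(\J-\bar\J)-\int_\Omega\nabla\mathcal N:\bar\J .
\]
Here $|\nabla\mathcal N|\lesssim|q||\nabla q|+|q|^2|\nabla\bar c|$, and
\begin{align*}
\nabla\big(Dh(c)-Dh(\bar c)\big)&=D^2h(c)\nabla q+O(|q||\nabla\bar c|),\\
\J-\bar\J&=A(c)\nabla q+O\big(|q|(1+|\nabla\bar c|)+|\nabla\mathcal P(z\cdot q)|\big).
\end{align*}
Hence
\[
\frac d{dt}\int_\Omega h(c|\bar c)+C^{-1}\|\nabla q\|_{L^2}^2\le C\big(1+\|\nabla\bar c\|_{L^p}^2\big)\|q\|_{L^{2p/(p-2)}}^2 .
\]
Since $p>3$, interpolation and Gronwall's lemma give $q=0$.

For $c^0\in L^2$, approximate $c^0$ in $L^2$ by smooth positive data with the same masses. The energies converge. By \eqref{Cj}, a subsequence of the solutions converges smoothly for $t>0$, and the limit is positive by Proposition~\ref{prop:smooth}. Since $|\J|^2\lesssim u\,\nabla\mu^\top M\nabla\mu$, the identity \eqref{energy} gives
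\[
\Big|\int_\Omega(c(t)-c^0)\cdot\psi\Big|\le C\sqrt t\,\|\nabla\psi\|_\infty
\]
for smooth $\psi$. So the initial value is attained weakly in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By Proposition~\ref{prop:upper1}, $c$ is bounded for $t\ge\tau>0$. By Proposition~\ref{prop:smooth} it is smooth and positive, so \eqref{energy} holds. If $c^0\in W^{1,p}$, then $c$ is bounded up to $t=0$, and Theorem~\ref{T1} gives uniqueness.
\end{proof}

\subsection{Relaxation at the linearized rate}

\begin{proof}[Proof of Theorem~\ref{T3}]
For $t\ge1$ the energy is nonincreasing, so $c(t)$ is bounded in every $C^j$. Any limit of the translates $c(\cdot+t_n)$, $t_n\to\infty$, is a smooth positive solution with constant energy. By \eqref{energy}, its potential $\mu$ is constant in space. It is therefore a critical point of the strictly convex functional $E$ under the mass constraints, and equals $c^\infty$. Thus $q=c-c^\infty\to0$ in every $C^j$.

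Let $\mathcal H=E(c)-E(c^\infty)$ and $\bar\mu=H_0q+z\phi$, and put
\[
\mathcal H_{\rm lin}=\frac12\int_\Omega\big(q\cdot H_0q+|\nabla\phi|^2\big),\qquad\D_{\rm lin}=\int_\Omega\nabla\bar\mu^\top M_0\nabla\bar\mu .
\]
On the $i$th Neumann mode, $\bar\mu=(H_0+\nu_i^{-1}z\otimes z)q$. As in \cite{HKLL}, this gives $\D_{\rm lin}\ge\lambda_{\rm lin}\mathcal H_{\rm lin}$. It also gives $\D_{\rm lin}\gtrsim\|\nabla q\|_{L^2}^2$. Now
\[
\nabla\mu=\nabla\bar\mu+O(|q||\nabla q|),\qquad M=M_0+O(|q|),\qquad\mathcal H=\big(1+O(\|q\|_\infty)\big)\mathcal H_{\rm lin}.
\]
Hence, for large $t$,
\[
\frac{d\mathcal H}{dt}\le-\lambda_{\rm lin}\big(1-C\|q\|_\infty\big)\mathcal H .
\]
So $\mathcal H$ decays exponentially. By interpolation, $\|q\|_\infty$ is integrable in time, and the same inequality then yields $\mathcal H\le Ce^{-\lambda_{\rm lin}t}$. Finally, $q$ solves the linear problem $\partial_tq=\nabla\cdot(A\nabla q+Mz\nabla\mathcal P(z\cdot q))$, whose coefficients are bounded in every $C^j$. Parabolic estimates give $\|q(t+1)\|_{C^j}\le C_j\sup_{[t,t+1]}\|q\|_{L^2}$, which completes the proof.
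\end{proof}

\section{Conclusion}

In dimensions up to three, the drag-modified steric PNP system has global smooth solutions for all finite-energy data, in both steric regimes considered in \cite{HKLL}. The energy identity alone does not show this. Continuity comes from the shape of the characteristics. The upper bound comes from their convexity at large densities or, when convexity fails, from the gap between the two diffusion rates.

Some questions are not settled here. Uniqueness is proved for $W^{1,p}$ data, but not for all data in $L^2$. In the rank-one case with $a\ne b$, we prove regularity for the solutions we construct and for all bounded weak solutions, but not for arbitrary weak solutions. Other singular steric matrices, including $F=0$, and the drag-free limit are not covered. The barrier argument is planar, so three or more species will need a different idea.

\end{document}
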